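\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Flow lines and weightless submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{U14}, Usher proved that the Chekanov--Hofer pseudometric is nondegenerate on the Hamiltonian orbit of a closed connected hypersurface, and is identically zero on the orbit of a generic closed submanifold of higher codimension. We give short proofs of both statements. For the second, a local perturbation which destroys the flow lines of one Hamiltonian lying in the submanifold replaces the jet transversality and multilinear algebra of the original argument. The conclusion is also stronger: in the compact case our generic set of embeddings is open in the $C^1$ topology, in all dimensions.
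\end{abstract}

\maketitle

\section{Introduction}

The group $Ham(M,\omega)$ of compactly supported Hamiltonian diffeomorphisms of a symplectic manifold carries the \textbf{Hofer norm} $\|\cdot\|$ of \cite{Ho}, which can be used to measure how hard it is to move a closed subset $N\subset M$ from one position to another. For $N_0,N_1$ in the orbit $\mathcal{L}(N)=\{\phi(N)\mid\phi\in Ham(M,\omega)\}$, put
\[ \delta(N_0,N_1)=\inf\{\|\phi\|\mid \phi\in Ham(M,\omega),\ \phi(N_0)=N_1\}. \]
This is a $Ham(M,\omega)$-invariant pseudometric. Following \cite{U14}, we call $N$ \textbf{CH-rigid} if $\delta$ is a metric and \textbf{weightless} if $\delta\equiv 0$. Compact Lagrangian submanifolds of geometrically bounded manifolds are CH-rigid by a theorem of Chekanov \cite{Ch00}. Our purpose is to give a simple proof of Usher's theorem about submanifolds of arbitrary dimension, in the following form.

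\begin{theorem}\label{main}
Let $X$ be a smooth manifold, let $(M,\omega)$ be a symplectic manifold, and let $\mathcal{E}$ be the space of smooth embeddings $X\to M$ with closed image, in the strong $C^\infty$ topology.
\begin{itemize}
\item[(i)] If $\dim M-\dim X=1$, then $f(X)$ is CH-rigid for every $f\in\mathcal{E}$.
\item[(ii)] If $\dim M-\dim X\geq 2$, then $f(X)$ is weightless for every $f$ in a residual subset $\mathcal{U}\subset\mathcal{E}$. When $X$ is compact, $\mathcal{U}$ is open in the $C^1$ topology on $\mathcal{E}$.
\end{itemize}
\end{theorem}

\begin{proof} See Theorem \ref{hypthm} for (i) and Corollary \ref{generic} for (ii). \end{proof}

In \cite[Theorem 1.1]{U14} the manifold $X$ is connected, and openness is obtained in the $C^a$ topology for an integer $a\geq 2$ depending on the dimensions. A $C^1$-open set is $C^a$-open for every $a\geq 1$, so Theorem \ref{main} contains that result, including its values of $a$.

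The only earlier proof of (ii) known to us is the one in \cite[Section 6]{U14}. It confines an obstruction to weightlessness, the \emph{rigid locus} of $N=f(X)$, to a decreasing sequence of subsets of $N$ defined by identities among higher and higher derivatives of $f$. Most of the work goes into showing that these identities define submanifolds of jet spaces, so that Thom's transversality theorem applies at each stage.

We keep the starting point of that proof: $N$ is weightless if each of its points can be moved off $N$ by the flow of some Hamiltonian vanishing on $N$. This criterion is implicit in \cite[Lemmas 4.2 and 4.3]{U14}. Usher later developed it in \cite[Section 2]{U15}, where it is applied to half-dimensional submanifolds and to analytic subvarieties; see also \cite[Proposition 2.3]{U22}. Our observation is that, near a given point, one can \emph{fix the Hamiltonian first and perturb $N$ inside its zero set}. In codimension at least two there is room to do so. In a flow box for the Hamiltonian, the problem is then just to perturb a function $\gamma(t,u)$ so that there is no $u$ for which it is constant in $t$, and subtracting a generic polynomial in $t$ achieves this. The $C^1$-openness comes from the continuous dependence of a flow on its vector field.

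For (i) we use the same two ideas as \cite[Section 3]{U14}, namely passing to a cover and displacing an open set on one side of the hypersurface. That proof treats the separating, orientable nonseparating, and nonorientable cases in turn, using two different covers. Here one cover and one sign function handle all hypersurfaces at once, connected or not.

\subsection{Outline of the paper}
Section \ref{hyp} proves (i); as in \cite{U14}, the one deep input is the energy-capacity inequality of Lalonde and McDuff. Section \ref{esc} proves the criterion for weightlessness just described. Section \ref{gen} shows that it holds generically, which gives (ii). No result of \cite{U14}, \cite{U15}, or \cite{U22} is assumed.

\subsection{Notation and conventions}
\begin{itemize}
\item Manifolds are smooth, second countable, and without boundary. Submanifolds are embedded, and ``closed'' always means closed as a subset.
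\item Hamiltonians are compactly supported smooth functions on $M$ or on $[0,1]\times M$. We write $X_H$ and $\phi_H^t$ for the vector field and flow of $H$, and set $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ and $\|\phi\|=\inf\{\|H\|\mid\phi_H^1=\phi\}$. By the chain rule,
\begin{equation}\label{comp}
(\phi_F^t)^{-1}\circ\phi_H^t\quad\text{is generated by}\quad (H_t-F_t)\circ\phi_F^t.
\end{equation}
\item For $V\subset M$ open, $Ham^c(V)\leq Ham(M,\omega)$ consists of the time-one maps of Hamiltonians compactly supported in $[0,1]\times V$.
\item For $N\subset M$ closed, $I_N=\{H\in C_c^\infty(M)\mid H|_N=0\}$.
\item For the strong topologies see \cite[Chapter 2]{Hi}. If $A\subset X$ is closed and $O\subset M$ is open, then $g(A)\subset O$ is a strongly $C^0$-open condition on $g\co X\to M$. Also $\mathcal{E}$ is open in the Baire space $C^\infty(X,M)$, so residual subsets of $\mathcal{E}$ are dense.
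\end{itemize}

\section{Hypersurfaces}\label{hyp}

For a subset $A$ of a symplectic manifold, let $e(A)\in[0,\infty]$ be the infimum of $\|\phi\|$ over Hamiltonian diffeomorphisms with $\phi(A)\cap A=\varnothing$. We use the energy-capacity inequality only in the following qualitative form.\footnote{In \cite{LM} the size of $H$ is measured by its oscillation over all of $[0,1]\times M$. After normalizing each $H_t$ to vanish somewhere and reparametrizing time, this is at most $2\|H\|+\ep$, so the convention does not affect positivity.}

\begin{theorem}[{\cite[Theorem 1.1(ii)]{LM}}]\label{lm}
Every nonempty open subset $A$ of any symplectic manifold has $e(A)>0$.
\end{theorem}

A hypersurface need not have two sides globally, but it acquires them on the standard double cover associated with its local defining functions.

\begin{lemma}\label{cover}
Let $N\subset M$ be a closed submanifold of codimension one. There are a double cover $\pi\co\tilde M\to M$ and a locally constant function $\sigma\co\tilde M\setminus\pi^{-1}(N)\to\{\pm1\}$ which takes both values in every neighborhood of every point of $\pi^{-1}(N)$.
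\end{lemma}

\begin{proof}
Cover $M$ by open sets $V_\alpha$ carrying smooth functions $h_\alpha\co V_\alpha\to\R$ with regular value $0$ and zero set $N\cap V_\alpha$ (possibly empty). Each ratio $h_\alpha/h_\beta$ extends to a smooth nowhere-zero function on $V_\alpha\cap V_\beta$. Form $\tilde M$ from the sets $V_\alpha\times\{\pm1\}$ by identifying $(x,s)\in V_\alpha\times\{\pm1\}$ with $(x,s\cdot\sgn(h_\alpha/h_\beta)(x))\in V_\beta\times\{\pm1\}$. The formula $\sigma(x,s)=s\cdot\sgn h_\alpha(x)$ respects these identifications and defines the required function.
\end{proof}

\begin{theorem}\label{hypthm}
Every closed submanifold of codimension one in $(M,\omega)$ is CH-rigid.
\end{theorem}

\begin{proof}
Let $N$ and $N'$ be distinct members of its orbit, labeled so that there is a point $p\in N\setminus N'$. Apply Lemma \ref{cover} to $N$, and give $\tilde M$ the symplectic form $\pi^*\omega$. Choose a connected open neighborhood $B$ of a point of $\pi^{-1}(p)$ with $\pi(B)\cap N'=\varnothing$. The open sets $B_\pm=B\cap\sigma^{-1}(\pm1)$ are both nonempty.

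Suppose that $\phi_H^1(N')=N$. The Hamiltonian $\tilde H_t=H_t\circ\pi$ is compactly supported, has $\|\tilde H\|=\|H\|$, and has a time-one map $\tilde\phi$ covering $\phi_H^1$. So the connected set $\tilde\phi(B)$ misses $\pi^{-1}(N)$, and $\sigma$ is constant on it. It therefore misses one of $B_+,B_-$, and that set is displaced by $\tilde\phi$. Hence $\|H\|\geq\min\{e(B_+),e(B_-)\}$. This bound is independent of $H$, and is positive by Theorem \ref{lm}. Thus $\delta(N',N)>0$.
\end{proof}

\begin{remark}
Some such input as Theorem \ref{lm} is unavoidable, since Theorem \ref{hypthm} implies that the Hofer norm is nondegenerate: any $\phi\neq 1_M$ moves some small sphere off itself.
\end{remark}

\section{Escaping points}\label{esc}

\begin{dfn}
Let $N\subset M$ be closed. A point $p\in N$ \emph{escapes from $N$} if $\phi_H^t(p)\notin N$ for some $H\in I_N$ and some $t\in\R$. Replacing $H$ by $tH$, we may always take $t=1$.
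\end{dfn}

The criterion of this section depends on Banyaga's fragmentation lemma \cite{Ba}. In the form needed here it has a well-known short proof, which we include.

\begin{lemma}\label{frag}
If $\mathcal{V}$ is an open cover of $M$, then the subgroups $Ham^c(V)$, $V\in\mathcal{V}$, generate $Ham(M,\omega)$.
\end{lemma}

\begin{proof}
Given a Hamiltonian $H$, choose $V_1,\dots,V_m\in\mathcal{V}$ and $\chi_j\in C_c^\infty(V_j)$ with $\sum_j\chi_jH=H$. For $s\in[0,1]$ and $0\leq j\leq m$ let $\psi_j^t$ be the flow of $(\chi_1+\dots+\chi_j)H$ from time $s$ to time $t$. By (\ref{comp}), the path $\theta_j^t=(\psi_{j-1}^t)^{-1}\psi_j^t$ is generated by $(\chi_jH_t)\circ\psi_{j-1}^t$. There is $\eta>0$, independent of $s$ and $j$, such that $(\psi_{j-1}^t)^{-1}(\supp\chi_j)\subset V_j$ whenever $0\leq t-s\leq\eta$. For such $t$ we have $\theta_j^t\in Ham^c(V_j)$, and $\theta_1^t\cdots\theta_m^t=\psi_m^t$ is the flow of $H$ from time $s$ to time $t$. Now divide $[0,1]$ into intervals of length at most $\eta$.
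\end{proof}

\begin{prop}[Usher]\label{crit}
If every point of a closed subset $N\subset M$ escapes from $N$, then $N$ is weightless.
\end{prop}

\begin{proof}
The argument is drawn from \cite[Section 4]{U14}. Since $\delta$ is an invariant pseudometric,
\[ G=\{\phi\in Ham(M,\omega)\mid\delta(N,\phi(N))=0\} \]
is a subgroup. We must show that it is the whole group.

First, $\phi_H^1\in G$ for each $H\in I_N$. Indeed, given $\ep>0$, take a smooth $\beta\co\R\to\R$ which vanishes near $0$ and has $|\beta(s)-s|\leq\ep$ for all $s$. Then $F=\beta\circ H$ vanishes near $N$, so $\phi_F^1(N)=N$, and (\ref{comp}) gives
\[ \delta(N,\phi_H^1(N))=\delta\big(N,(\phi_F^1)^{-1}\phi_H^1(N)\big)\leq\|H-F\|\leq2\ep. \]

The hypothesis now implies that the open sets $V_\phi=\phi^{-1}(M\setminus N)$, for $\phi\in G$, cover $M$; points outside $N$ are covered by taking $\phi=1_M$. If $\psi\in Ham^c(V_\phi)$ then $\phi\psi\phi^{-1}$ fixes $N$ pointwise, so it belongs to $G$, and hence so does $\psi$. By Lemma \ref{frag}, $G=Ham(M,\omega)$.
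\end{proof}

\section{Generic weightlessness}\label{gen}

Throughout this section $d=\dim X$ and $2n=\dim M$, with $d\leq2n-2$. We show that escape persists under $C^1$-small perturbations, and that it can be created locally by a $C^\infty$-small one.

\begin{lemma}\label{open}
The set of $(f,x)\in\mathcal{E}\times X$ such that $f(x)$ escapes from $f(X)$ is open when $\mathcal{E}$ is given the strong $C^1$ topology.
\end{lemma}

\begin{proof}
Let $N=f(X)$, and let $H\in I_N$ have $\phi_H^1(f(x))\notin N$. We claim that for $g$ near $f$ there are functions $H_g\in I_{g(X)}$, supported in a fixed compact set, with $H_g\to H$ in $C^1$ as $g\to f$. Granting this, $X_{H_g}\to X_H$ uniformly, and since $X_H$ is Lipschitz, Gronwall's inequality gives $\phi_{H_g}^1\to\phi_H^1$ uniformly. Take a compact neighborhood $C$ of $\phi_H^1(f(x))$ disjoint from $N$. For $(g,y)$ near $(f,x)$ we have $\phi_{H_g}^1(g(y))\in C$ and $g(X)\cap C=\varnothing$, so $g(y)$ escapes from $g(X)$.

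The claim holds for every $H\in I_N$. It is additive in $H$, and if $\supp H$ misses $N$ we can take $H_g=H$. So by a partition of unity we may assume that $H$ is supported in a product $B\times D\subset\R^d\times\R^{2n-d}$ of open balls about the origin, relatively compact in a chart $(z,w)$ in which $N=\{w=0\}$. Let $B_1$ be a closed ball slightly larger than $B$, and identify it with $f^{-1}(B_1\times\{0\})\subset X$. For $g$ near $f$, the image of $X\setminus\operatorname{int}B_1$ misses $\bar B\times\bar D$, while on $B_1$ the $z$-component of $g$ is $C^1$-close to the identity and the $w$-component is $C^1$-small. By the inverse function theorem, $g(X)\cap(B\times D)$ is therefore the graph of a smooth map $\gamma_g\co B\to D$, with $\gamma_g\to0$ in $C^1$ as $g\to f$. Set $H_g(z,w)=H(z,w-\gamma_g(z))$, extending functions by zero outside $B\times D$.
\end{proof}

For a subset $K\subset X$ define
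\[ \mathcal{U}(K)=\{f\in\mathcal{E}\mid\text{every point of $f(K)$ escapes from $f(X)$}\}. \]
If $K$ is compact, Lemma \ref{open} shows that $\mathcal{U}(K)$ is open in the strong $C^1$ topology, and hence in the strong $C^\infty$ topology. From now on closures and boundaries in $\mathcal{E}$ refer to the latter.

\begin{lemma}\label{perturb}
For every $f\in\mathcal{E}$ and $x\in X$ there is a neighborhood $W$ of $x$ such that $f\in\overline{\mathcal{U}(W)}$.
\end{lemma}

\begin{proof}
Put $N=f(X)$ and $p=f(x)$, and choose $H\in I_N$ with $dH_p\neq0$. If $X_H(p)\notin T_pN$ then $p$ escapes from $N$, and Lemma \ref{open} gives a neighborhood $W$ with $f\in\mathcal{U}(W)$. So assume that $X_H(p)\in T_pN$; in particular $d\geq1$.

The hypersurface $S=\{H=0,\ dH\neq0\}$ meets $N$ in an open subset of $N$ containing $p$, and $X_H$ is tangent to $S$ and nowhere zero on it. Let $k=2n-1-d\geq1$. By the flow box theorem and a linear change of variables, $S$ has coordinates $(t,u,w)\in\R\times\R^{d-1}\times\R^k$ centered at $p$ in which $X_H=\partial_t$ and $T_pN=\{w=0\}$. A suitable product $Q=J\times B\times D\subset S$ of open balls about the origin then meets $N$ in the graph of a smooth map $\gamma\co J\times B\to D$.

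Choose $\rho\in C_c^\infty(J\times B)$ equal to $1$ near $\{0\}\times B'$, where $B'$ is a smaller open ball about the origin. For small $a=(a_1,\dots,a_d)\in(\R^k)^d$, define $\gamma_a\co J\times B\to D$ by
\[ \gamma_a(t,u)=\gamma(t,u)-\rho(t,u)\sum_{j=1}^d\frac{t^j}{j!}\,a_j. \]
Let $f_a$ agree with $f$ outside $f^{-1}(Q)$, and send $f^{-1}(t,u,\gamma(t,u))$ to $(t,u,\gamma_a(t,u))$. These maps depend smoothly on $a$ and equal $f$ outside a fixed compact set. So $f_a\to f$ in the strong $C^\infty$ topology as $a\to0$, and $f_a\in\mathcal{E}$ for small $a$. Moreover $f_a(X)\cap Q$ is the graph of $\gamma_a$, and since the perturbation takes place inside $S$, \emph{the same function $H$ vanishes on $f_a(X)$}.

Because $d-1<kd$, the image of the smooth map
\[ B\to(\R^k)^d,\qquad u\mapsto\big(\partial_t\gamma(0,u),\,\partial_t^2\gamma(0,u),\dots,\partial_t^d\gamma(0,u)\big) \]
has measure zero. So there are arbitrarily small $a$ outside this image. For such an $a$ and any $u\in B'$, at least one of the derivatives
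\[ \partial_t^j\gamma_a(0,u)=\partial_t^j\gamma(0,u)-a_j\qquad(1\leq j\leq d) \]
is nonzero, so $\gamma_a(\cdot,u)$ is not constant. Thus none of the segments $J\times\{u\}\times\{w\}$ with $u\in B'$ and $w\in D$ is contained in $f_a(X)$. These segments are integral curves of $X_H$, so every point of $f_a(X)\cap(J\times B'\times D)$ escapes from $f_a(X)$. In other words $f_a\in\mathcal{U}(W)$, where $W=f^{-1}(J\times B'\times D)$ does not depend on $a$.
\end{proof}

The neighborhood $W$ does depend on $f$. A device familiar from generic dynamics, that of discarding the boundaries of countably many open sets, makes this harmless and completes the proof of Theorem \ref{main}(ii).

\begin{cor}\label{generic}
The set $\mathcal{U}=\mathcal{U}(X)$ is residual in $\mathcal{E}$, and each of its members has weightless image. If $X$ is compact, then $\mathcal{U}$ is open in the $C^1$ topology.
\end{cor}

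\begin{proof}
Weightlessness follows from Proposition \ref{crit}, and openness was observed after Lemma \ref{open}. To see that $\mathcal{U}$ is residual, choose countably many compact sets $K_i\subset X$ whose interiors form a basis for the topology. Each $\mathcal{U}(K_i)$ is open, so its boundary is closed and nowhere dense. It suffices to show that any $f\in\mathcal{E}$ lying on none of these boundaries belongs to $\mathcal{U}$.

Given $x\in X$, take $W$ as in Lemma \ref{perturb} and choose $i$ with $x\in K_i\subset W$. Then $f\in\overline{\mathcal{U}(W)}\subset\overline{\mathcal{U}(K_i)}$. As $f$ is not on the boundary of $\mathcal{U}(K_i)$, it belongs to $\mathcal{U}(K_i)$, and so $f(x)$ escapes from $f(X)$. Since $x$ was arbitrary, $f\in\mathcal{U}$.
\end{proof}

\begin{thebibliography}{Ch00}

\bibitem[Ba]{Ba} Banyaga, A.: \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}. Comment. Math. Helv. \textbf{53} (1978), 174--227.

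\bibitem[Ch00]{Ch00} Chekanov, Yu.: \emph{Invariant Finsler metrics on the space of Lagrangian embeddings}. Math. Z. \textbf{234} (2000), 605--619.

\bibitem[Hi]{Hi} Hirsch, M.: \emph{Differential Topology}. Grad. Texts in Math. \textbf{33}. Springer, New York, 1976.

\bibitem[Ho]{Ho} Hofer, H.: \emph{On the topological properties of symplectic maps}. Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 25--38.

\bibitem[LM]{LM} Lalonde, F., McDuff, D.: \emph{The geometry of symplectic energy}. Ann. of Math. (2) \textbf{141} (1995), 349--371.

\bibitem[U14]{U14} Usher, M.: \emph{Submanifolds and the Hofer norm}. J. Eur. Math. Soc. \textbf{16} (2014), 1571--1616. arXiv:1201.2926.

\bibitem[U15]{U15} Usher, M.: \emph{Observations on the Hofer distance between closed subsets}. Math. Res. Lett. \textbf{22} (2015). arXiv:1409.2577.

\bibitem[U22]{U22} Usher, M.: \emph{Local rigidity, symplectic homeomorphisms, and coisotropic submanifolds}. Bull. Lond. Math. Soc. \textbf{54} (2022). arXiv:1912.13043.

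\end{thebibliography}
\end{document}
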